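\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathcal C}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\idq}{idq}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A dimension-free strengthening of the reverse isodiametric inequality}
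\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body and let $S_K$ be a simplex of maximal volume in $K$. We prove that some linear bijection $T$ satisfies
$$\Vol(TK)\ge \frac{\sqrt{n+1}}{n!\,2^{n/2}}\left(\frac{\Vol(K)}{\Vol(S_K)}\right)^{\alpha}\Diam(TK)^n,$$
where $\alpha>0$ depends neither on $K$ nor on $n$. With $\alpha=0$ this is Makai's conjecture, which was recently deduced from the strong slicing theorem. We use that theorem too. The reverse inequality holds with $\alpha=1$ for every $T$, and the best exponent for bodies close to a simplex is $\frac n{n+1}$.

As corollaries, we obtain linear stability in the Banach--Mazur distance with an absolute constant, and improved bounds for lattice width and non-separable lattices in $\R^3$.
\end{abstract}

\section*{Organisation of the paper}
Section 1 contains the definitions, the earlier results and our statements. Section 2 outlines the proof of the main theorem and derives the corollaries. Sections 3--7 carry out that proof. Section 8 finds the exact exponent near the simplex.
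\tableofcontents

\section{Introduction}

A convex body is a compact convex subset of $\R^n$ with interior points. Its isodiametric quotient is $\idq(K)=\Vol(K)/\Diam(K)^n$. For the regular simplex this quotient equals $\gamma_n=\frac{\sqrt{n+1}}{n!\,2^{n/2}}$.

\begin{definition}
Let $S_K$ be a simplex of maximal volume contained in $K$. We put
$$q(K)=\frac1{\gamma_n}\max_{T\in GL(n,\R)}\idq(TK),\qquad \vr(K)=\frac{\Vol(K)}{\Vol(S_K)}.$$
\end{definition}

Both numbers are affine invariants, and $\vr(K)>1$ unless $K$ is a simplex.

\begin{conj}[Makai Jr.\ \cite{makai}]
Every convex body satisfies $q(K)\ge1$.
\end{conj}

The planar case is due to Behrend \cite{behrend}. Gonz\'alez Merino and Schymura \cite{gms} characterised the optimal $T$ by John's conditions for $K-K$, settled the symmetric version with the help of \cite{barthe}, and obtained a general bound that is weaker than the conjecture by a factor of about $(e/2)^{n/2}$. Aliev \cite{aliev} proved the case $n=3$ by finding three diameters with a large determinant. Zhang \cite{zhang} showed that the corresponding determinant inequality fails in high dimensions, and obtained the conjecture from the following result. Here $\Cov(K)$ is the covariance matrix of a uniform random point of $K$.

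\begin{proposition}[Strong slicing theorem, OpenAI \cite{openai}]\label{slicing}
Among convex bodies in $\R^n$, the ratio $\det\Cov(K)/\Vol(K)^2$ is maximal exactly for simplices.
\end{proposition}

\begin{proposition}[Zhang {\cite[Theorem A.1]{zhang}}]\label{zhang}
For every convex body $q(K)\ge1$, with equality only for simplices.
\end{proposition}

Zhang combines Proposition \ref{slicing} with a width--variance inequality of Izmestiev \cite{izm}. This does not say how much larger than $1$ the number $q(K)$ is for other bodies, and we know of no such estimate in general dimension. Stability of the reverse isoperimetric inequality, with constants depending on $n$, was proved by B\"or\"oczky and Hug \cite{bh}. Our main result improves Proposition \ref{zhang} for every body other than a simplex.

\begin{theorem}\label{main}
There is an absolute constant $\alpha>0$ such that for every $n$ and every convex body $K\subset\R^n$
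$$\vr(K)^{\alpha}\le q(K)\le\vr(K).$$
\end{theorem}

Thus $\log q(K)$ is determined up to an absolute factor, whether or not $K$ is close to a simplex. Near the simplex we find the factor exactly.

\begin{theorem}\label{local}
Fix $n\ge2$. As $K$ runs over the convex bodies in $\R^n$ that are not simplices,
$$\liminf_{\vr(K)\to1}\ \frac{\log q(K)}{\log\vr(K)}=\frac n{n+1}.$$
\end{theorem}

We do not determine the best $\alpha$ in Theorem \ref{main}. Our proof gives a very small value, and the square shows that $\alpha\le\log_2(2/\sqrt3)<0.21$. Note also that Proposition \ref{slicing} is taken from a recent preprint. It is the only unpublished result on which Theorem \ref{main} and its corollaries depend, and it is used only in \eqref{phi}. Theorem \ref{local} does not depend on it.

Let $d_{BM}(K,\Delta)$ be the least $\lambda$ such that $S\subset K\subset z+\lambda S$ for some simplex $S$ and some vector $z$.

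\begin{corollary}\label{bm}
In every dimension $d_{BM}(K,\Delta)\le q(K)^{1/\alpha}$. In particular, if $q(K)\le1+t$ with $t\le 1$, then $d_{BM}(K,\Delta)\le1+Ct$ with an absolute constant $C$.
\end{corollary}

The lattice width of $K$ is $\omega(K)=\min_{z\in\Z^n\setminus0}\max_{x,y\in K}\ip z{x-y}$. A lattice of translates of $K$ is non-separable if it meets every hyperplane. Aliev \cite{aliev} proved the next two bounds without the factor $\vr(K)^\alpha$, and Lian and Xue \cite{lx} extended his bounds to all dimensions using the symmetric Mahler inequality.

\begin{corollary}\label{lattice}
Let $K\subset\R^3$ be a convex body. Then $\Vol(K)\ge\frac1{12}\vr(K)^\alpha\,\omega(K)^3$, and every non-separable lattice of translates of $K$ has density at least $\frac1{12}\vr(K)^\alpha$.
\end{corollary}

\section{The scheme of the proof}

Put $N=n+1$ and $\eps(K)=\log q(K)$. We often use the inequality $\det A\le e^{\tr A-n}$ for positive semidefinite $n\times n$ matrices.

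A \emph{chord} is a pair $(x,y)$ of points of $K$, and $u=x-y$ is its vector. A \emph{system} is a finite family of chords with weights $c_i>0$. Its \emph{weight} is $\sum c_i$ and its \emph{matrix} is $\frac12\sum c_iu_iu_i^T$. As in \cite{gms,aliev}, we apply John's theorem \cite{ball2} to $K-K$. It gives a system of weight $n$, the \emph{John system}, whose matrix $M$ is invertible and satisfies $\ip{M^{-1}z}z\le2$ on $K-K$, with equality for $z=u_i$.

\begin{lemma}\label{john}
We have $\eps(K)=\log\frac{n!\Vol(K)}{\sqrt{N\det M}}$. Any system of weight $w$ with matrix $M'$ satisfies $\det M'\le e^{w-n}\det M$.
\end{lemma}
\begin{proof}
If $\Diam(TK)=\sqrt2$, then $\tr(TMT^T)\le n$, so $(\det T)^2\det M\le1$. Equality holds for $T=M^{-1/2}$. The second claim follows from $\tr(M^{-1}M')\le w$.
\end{proof}

Throughout Sections 3--7, $\theta>0$ is a sufficiently small absolute constant. \textbf{The constants in $O(\cdot)$ are absolute and independent of $\theta$. The letter $C$ denotes constants that depend only on $\theta$.} The steps are as follows.

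\begin{enumerate}
\item In isotropic position, the chords of the John system are almost as long as possible, apart from chords of total weight $C\eps(K)$ (Section 3).
\item The endpoints of the long chords form very small clusters (Section 4).
\item The long chords define a weighted graph on the clusters, whose Laplacian is close to a projection (Section 5).
\item If this graph has a light vertex, then there are a convex body $K'\subset\R^{n-1}$ and a number $\sigma\ge0$ such that
\begin{equation}\label{step}
\eps(K')\le\eps(K)-\sigma-\theta/4,\qquad \log\vr(K)\le\log\vr(K')+\sigma+\log2.
\end{equation}
This is Proposition \ref{light}.
\item If it has no light vertex, then $\log\vr(K)\le C\eps(K)$. This is Proposition \ref{heavy}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{john}, applied to a regular simplex, gives $q(S_K)=1$. Hence $\idq(TK)\le\vr(K)\idq(TS_K)\le\gamma_n\vr(K)$, which is the upper bound.

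Let $C_0=\max(C,4/\theta)$, with $C$ from step 5. We prove $\log\vr(K)\le C_0\eps(K)$ by induction on $n$. For $n=1$ both sides vanish. For $n\ge2$, either step 5 applies, or \eqref{step} gives
$$\log\vr(K)\le C_0(\eps(K)-\sigma-\theta/4)+\sigma+\log2\le C_0\eps(K).$$
So we can take $\alpha=1/C_0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{bm} and \ref{lattice}]
Let $z+\lambda S_K$ be the smallest positive homothet of $S_K$ containing $K$. All its facets touch $K$, so the mixed volume $V(K,S_K,\dots,S_K)$ equals $\lambda\Vol(S_K)$. Monotonicity of mixed volumes \cite{schneider} gives $\lambda\le\vr(K)$, and Corollary \ref{bm} follows.

Corollary \ref{lattice} is obtained by the packing argument of \cite{makai,aliev}. By Gauss's theorem on lattice packings of balls, the lattice $(T^T)^{-1}\Z^3$ has a non-zero vector of length at most $(\sqrt2/|\det T|)^{1/3}$. Hence $\omega(K)^3\le\sqrt2\Diam(TK)^3/|\det T|$. Apply Theorem \ref{main} with $\gamma_3=\sqrt2/12$. Finally, $K+\Z^3$ is non-separable exactly when $\omega(K)\ge1$ \cite{ftm}.
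\end{proof}

\section{Preliminary calculations}

Let $n\ge2$ and $\eps=\eps(K)$. We use the exponential measure on the cone over $K$, as in \cite{ball1,klartag}. Place $K$ in a hyperplane $\{\ell=1\}$ of $\R^N$, where $\ell$ is linear, and let $\CC$ be the cone over $K$. Let $Z$ be a random vector whose law $\mu$ has density $\varphi^{-1}e^{-\ell}$ on $\CC$. After a linear map we may assume that $Z$ has identity covariance. Put $H=\ker\ell$. Matrices of systems are regarded as operators on $H$.

We have $Z=R\zeta$, where $\zeta$ is uniform on $K$, and $R=\ell(Z)$ is an independent Gamma variable with mean and variance $N$. Thus $\Cov(Z,R)=\E Z$, which means that $\ell=\ip{\E Z}\cdot$. Consequently $|\ell|^2=N$, and $\ip vZ$ has mean $0$ and variance $|v|^2$ for $v\in H$. Also $\Cov(K)=I/(N(N+1))$ on $H$. This is the covariance of a regular simplex with edge $\sqrt2$, whose volume is $\sqrt N/n!$. By Proposition \ref{slicing},
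\begin{equation}\label{phi}
\varphi=\frac{n!\Vol(K)}{\sqrt N}\ge1 .
\end{equation}

For $x\in K$ put $E_x=\max\{s:Z-sx\in\CC\}$, and let $\mu_x$ be the law of $Z-E_xx$. Lines parallel to $x$ meet $\CC$ in rays, along which the density decays as $e^{-s}$. So $E_x$ is a standard exponential variable, independent of $Z-E_xx$. It follows that
\begin{equation}\label{ray}
|x|\le1,\qquad \Cov(\ip vZ,E_x)=\ip vx,\qquad \mu+\partial_x\mu=\mu_x,
\end{equation}
the last identity being one of distributions.

For a chord $(x,y)$ with $u\ne0$ define
$$\tau=\max\{s:Z-su\in\CC\},\quad\tau'=\max\{s:Z+su\in\CC\},\quad W=\tau-\tau',\quad U=\ip uZ.$$
Since $x,y\in\CC$, we have $\tau\ge E_x$ and $\tau'\ge E_y$. Conditionally on the line $Z+\R u$, the point $Z$ is uniform on a segment. Therefore $\tau$, $\tau'$ and $|W|$ have the same law, and $\E W^2=2\E\tau\tau'$. Integration by parts on these segments gives, for smooth $F$ that are bounded with bounded gradient or are polynomials,
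\begin{equation}\label{parts}
\E[WF(Z)]=\E[\tau\tau'\,\partial_uF(Z)],\qquad \E[F(Z)\sin W]=\E[\sin\tau\sin\tau'\,\partial_uF(Z)].
\end{equation}

The first assertion below is the width--variance inequality used in \cite{zhang}. We need to know what happens near equality.

\begin{lemma}\label{one}
Every chord satisfies $|u|^2\le2$. If $d:=2-|u|^2\le1$, then:
\begin{enumerate}
\item[(i)] $\E(U-W)^2\le d$, $\ \E(\tau-E_x)^2\le2d$ and $\E(\tau'-E_y)^2\le2d$.
\item[(ii)] $\ip ux=1+O(\sqrt d)$ and $\ip uy=-1+O(\sqrt d)$.
\item[(iii)] $\mu_x\{z:\ip uz\ge1\}=O(d)$.
\item[(iv)] $\E[\tau\tau'F(Z)]=\E F(Z+Ex+E'y)+\E[\Xi F(Z)]$, where $E,E'$ are standard exponential variables, $E,E',Z$ are independent, $0\le\Xi\le\tau\tau'$ and $\E\,\Xi\le d$.
\item[(v)] $\E\sin\tau\sin\tau'=\frac14+O(\sqrt d)$ and $\E\cos W=\frac12+O(\sqrt d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\E\tau\tau'$. Then $2m=\E W^2=\E\tau^2\ge\E E_x^2=2$, and $\E WU=m|u|^2$ by \eqref{parts}. The Cauchy--Schwarz inequality gives $m|u|^2\le2$. Hence $|u|^2\le2$, and $m-1\le d$ when $d\le1$.

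(i) We have $\E(U-W)^2=|u|^2-2m(|u|^2-1)\le d$ and $\E(\tau-E_x)^2\le\E(\tau^2-E_x^2)\le2d$. The same holds for $\tau'$.

(ii) By \eqref{ray} and (i), $\ip ux=\E UE_x=\E W\tau+O(\sqrt d)=m+O(\sqrt d)$. The case of $y$ is symmetric.

(iii) Apply Chebyshev's inequality to the right side of
$$\ip u{Z-E_xx}\le(U-W)+(\tau-E_x)+(1-\ip ux)E_x.$$

(iv) For $s,t\ge0$ we have $\E[F(Z);\,Z-sx-ty\in\CC]=e^{-s-t}\,\E F(Z+sx+ty)$. Integrate over $s,t$. The set of $(s,t)\in\R_+^2$ with $Z-sx-ty\in\CC$ lies in $[0,\tau]\times[0,\tau']$. Let $\Xi$ be the area of its complement in this rectangle. Taking $F=1$ gives $\E\,\Xi=m-1$.

(v) The function $\PP(\tau\ge s,\tau'\ge t)-e^{-s-t}$ is non-negative and has integral $m-1$. Integrating it against $\cos s\cos t$ and $\sin s\sin t$ shows that $\E\sin\tau\sin\tau'$ and $\E(1-\cos\tau)(1-\cos\tau')$ are both $\frac14+O(d)$. By (i), $\E\cos\tau=\E\cos\tau'=\frac12+O(\sqrt d)$. Now expand $\cos(\tau-\tau')$.
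\end{proof}

\begin{lemma}\label{cumulant}
Let $d\le1$ and $1\le k\le4$. Let $Q(z)=\prod_{j=1}^k\ip{v_j}z$, where $v_j\in H$ and $|v_j|\le2$. Then the joint cumulant of $U,\ip{v_1}Z,\dots,\ip{v_k}Z$ equals $k!\,(Q(x)-Q(y))+O(\sqrt d)$.
\end{lemma}
\begin{proof}
By Borell's lemma \cite{bgvv}, the moments of $U$ and $\ip{v_j}Z$ of any fixed order are $O(1)$. The same is true of $W$, $\tau$ and $\tau'$, because $\frac12|u|^2W=U-\E[U\mid Z+\R u]$. In particular,
$$|\E\,\Xi\,\partial_uQ|\le(\E\,\Xi)^{1/2}\big(\E\tau\tau'(\partial_uQ)^2\big)^{1/2}=O(\sqrt d).$$
So \eqref{parts} and Lemma \ref{one}(i),(iv) give $\E\,UQ(Z)=\E\,\partial_uQ(Z+Ex+E'y)+O(\sqrt d)$. On polynomials, averaging over the shift $Ex$ is the operator $(1-\partial_x)^{-1}$, and
$$\partial_u(1-\partial_x)^{-1}(1-\partial_y)^{-1}=\sum_{j\ge1}(\partial_x^j-\partial_y^j).$$
Writing $Q_J=\prod_{j\in J}\ip{v_j}\cdot$, we get
$$\E\,UQ(Z)=\sum_{\emptyset\ne J\subset\{1,\dots,k\}}|J|!\,\big(Q_J(x)-Q_J(y)\big)\,\E Q_{J^c}(Z)+O(\sqrt d).$$
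The moment--cumulant recursion is the same formula without the error term, with the joint cumulant of $U$ and $(\ip{v_j}Z)_{j\in J}$ as the coefficient of $\E Q_{J^c}(Z)$. The claim follows by induction on $k$.
\end{proof}

From now on $(x_i,y_i)$, $c_i$ and $M$ refer to the John system. Put
$$T=M^{-1/2},\qquad\lambda_i=Tu_i,\qquad d_i=2-|u_i|^2,\qquad\eta_i=d_i+|\lambda_i-u_i|^2.$$
Thus $|\lambda_i|^2=2$ and $\frac12\sum c_i\lambda_i\lambda_i^T=I$. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{budget}
We have $\log\varphi\le\eps$, $\ \det M\ge e^{-2\eps}$, $\ \|M^{1/2}-I\|_{HS}^2\le2\eps$ and $\sum c_i\eta_i\le8\eps$.
\end{lemma}
\begin{proof}
Let $m_k$ be the eigenvalues of $M$. By Lemma \ref{john},
$$2\eps=2\log\varphi-\log\det M=2\log\varphi+\sum_k(m_k-1-\log m_k)+\frac12\sum c_id_i.$$
The three terms on the right are non-negative. It remains to use $m-1-\log m\ge(\sqrt m-1)^2$ and $\sum c_i|\lambda_i-u_i|^2=2\|M^{1/2}-I\|_{HS}^2$.
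\end{proof}

\section{Pairs of good chords}

\begin{definition}
The $i$-th chord is \emph{good} if $\eta_i\le\theta^8$, and \emph{bad} otherwise.
\end{definition}

The bad chords have total weight at most $C\eps$. We may reverse the orientation of any chord.

\begin{lemma}\label{three}
Let $(x,y)$ and $(x',y')$ be good chords and let $\delta=\sqrt{d+d'}$. One of the numbers $|x-x'|$, $|x-y'|$, $|\ip{u'}x|$ is $O(\delta)$, and the other two are at least $\frac14$.
\end{lemma}
\begin{proof}
Let $Q$ be a product of one, two or three linear forms $\ip{v_j}\cdot$ with unit vectors $v_j\in H$. Compute the joint cumulant of $\ip uZ$, $\ip{u'}Z$ and the $\ip{v_j}Z$ by Lemma \ref{cumulant}, once for each chord. This gives
$$\ip{u'}xQ(x)-\ip{u'}yQ(y)=\ip u{x'}Q(x')-\ip u{y'}Q(y')+O(\delta).$$
For $Q=1$ this holds exactly. By linearity it also holds for
$$Q(z)=\ip{v_1}{z-y}\ip{v_2}{z-x'}\ip{v_3}{z-y'}.$$
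Choosing $v_1,v_2,v_3$ along $x-y$, $x-x'$, $x-y'$, we see that the product of our three numbers is $O(\delta)$.

On the other hand, $|x-x'|+|x-y'|\ge1$. By Lemma \ref{one}(ii), $|\ip{u'}x|+\sqrt2|x-x'|\ge1-O(\delta)$, and likewise with $y'$ in place of $x'$. So at most one of the three numbers is below $\frac14$.
\end{proof}

Hence the distance between two endpoints of good chords is either $O(\theta^4)$ or at least $\frac14$. The endpoints therefore split into \emph{clusters}. Let $V$ be the set of clusters. If the $i$-th chord is good, with $x_i\in a$ and $y_i\in b$, put $\hat u_i=e_a-e_b\in\R^V$. If it is bad, put $\hat u_i=0$. For good chords $i,j$ and an endpoint $z\in a$ of the $i$-th chord, Lemmas \ref{one}(ii) and \ref{three} give
\begin{equation}\label{model}
\ip{u_j}z=\ip{\hat u_j}{e_a}+O(\sqrt{\eta_i+\eta_j}),\qquad\ip{\lambda_i}{\lambda_j}=\ip{\hat u_i}{\hat u_j}+O(\sqrt{\eta_i+\eta_j}).
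\end{equation}

In each cluster $a$, let $p_a$ be an endpoint whose chord has the least value of $\eta_i$. The next bound is linear in $\eta_i$, which allows us to sum it over all chords.

\begin{lemma}\label{linear}
If the $i$-th chord is good and $x_i\in a$, then $|x_i-p_a|=O(\eta_i)$ and $|T(x_i-p_a)|=O(\sqrt{\eta_i})$.
\end{lemma}
\begin{proof}
Write $(x,y)$ for the $i$-th chord and $(x',y')$ for the chord with $x'=p_a$. Suppose that $\rho=|x-x'|>0$. Choose $v=\pm(x-x')/\rho$ with $\ip uv\ge0$. By \eqref{ray},
\begin{equation}\label{deriv}
\rho\,\partial_v\mu=\pm(\mu_x-\mu_{x'}).
\end{equation}
Fix $t=72e^8$. By \eqref{model}, for small $\theta$ both $t\ip ux$ and $t\ip{u'}x$ lie in $[t-1,t+1]$. Put
$$B=\{z\in\R^N:|\ip uz|,|\ip{u'}z|,|\ip vz|\le4\},\qquad B_s=B+tx+sv\quad(0\le s\le t/2).$$
Chebyshev's inequality gives $\mu(B)\ge\frac12$, so $\mu(B_0)\ge\frac12e^{-t}$. On $B_s$ we have $\ip uz\ge t-5$ and $\ip{u'}z\ge t-5-t/\sqrt2\ge1$. Hence $(\mu_x+\mu_{x'})(B_s)=O(\eta_i)$ by Lemma \ref{one}(iii). Integrating \eqref{deriv}, we obtain
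$$\mu(B_s)\ge\tfrac12e^{-t}-O(\eta_i/\rho).$$
The sets $B_0,B_9,B_{18},\dots$ are disjoint, and there are at least $t/18=4e^8$ of them. Their union has measure at most
$$\PP(U\ge t-5)\le\PP(E_x\ge t-7)+\mu_x\{\ip uz\ge1\}\le e^{8-t}$$
for small $\theta$. So $\frac12e^{-t}-O(\eta_i/\rho)\le\frac14e^{-t}$, which means that $\rho=O(\eta_i)$.

Now put $z=x'-x$. Since $u_i+z\in K-K$, we have $|\lambda_i+Tz|^2\le2=|\lambda_i|^2$. As $T$ is symmetric, this gives
$$|Tz|^2\le-2\ip{\lambda_i}{Tz}=-2\ip{\lambda_i}z-2\ip{\lambda_i-u_i}{Tz}\le O(\eta_i)+2\sqrt{\eta_i}\,|Tz|,$$
and the second claim follows.
\end{proof}

\section{The graph of clusters}

Regard the good chords as weighted edges on the vertex set $V$. The Laplacian of this graph is $L=\frac12\sum c_i\hat u_i\hat u_i^T$, and $\tr L\le n$. Put $\pi_{ab}=-L_{ab}$ for $a\ne b$, and $w_b=L_{bb}=\sum_{a\ne b}\pi_{ab}$.

Let $\kappa_i=\sqrt{c_i/2}$ and define three symmetric matrices indexed by the chords:
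$$G_{ij}=\kappa_i\kappa_j\ip{\lambda_i}{\lambda_j},\qquad G'_{ij}=\kappa_i\kappa_j\ip{\lambda_i}{u_j},\qquad\hat G_{ij}=\kappa_i\kappa_j\ip{\hat u_i}{\hat u_j}.$$
Then $G$ is an orthogonal projection of rank $n$, the matrices $\hat G$ and $L$ have the same non-zero eigenvalues, and $\|G'-G\|_{HS}^2=\|M^{1/2}-I\|_{HS}^2\le2\eps$.

Write $i\sim j$ if the chords $i,j$ are good and have a common cluster; we allow $i=j$. In this case $|\ip{\lambda_i}{\lambda_j}|\ge\frac12$ by \eqref{model}. Since $\sum_jc_j\ip{\lambda_i}{\lambda_j}^2=4$, we get
\begin{equation}\label{degree}
\sum_{j\sim i}c_j\le16,\qquad w_b\le8,\qquad\|L\|\le16.
\end{equation}

\begin{lemma}\label{hs}
We have $\|G-\hat G\|_{HS}^2\le C\eps$. Consequently, at most $n+C\eps$ eigenvalues of $L$ exceed $\theta$.
\end{lemma}
\begin{proof}
Pairs containing a bad chord contribute at most $C\eps$, because $\sum_jG_{ij}^2=c_i$. Pairs with $i\sim j$ contribute $O(\eps)$, by \eqref{model}, \eqref{degree} and Lemma \ref{budget}.

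Restrict all indices to good chords. Let $A_{ij}=G_{ij}$ if $i\not\sim j$, and $A_{ij}=0$ otherwise. It remains to show that $h=\|A\|_{HS}$ is $O(\sqrt\eps)$. Schur's test with the weights $\kappa_i$, together with \eqref{degree}, gives $\|G-A\|=O(1)$. Hence $\|A\|=O(1)$.

Put $Y_i=\ip{\lambda_i}Z$ and consider the random vectors
$$\mathbf y=(\kappa_iY_i),\qquad\mathbf w=(\kappa_iW_i),\qquad\mathbf s=(\kappa_i\sin Y_i),\qquad\mathbf t=(\kappa_i\sin W_i).$$
By Lemmas \ref{one}(i) and \ref{budget}, $\E|\mathbf s-\mathbf t|^2\le\E|\mathbf y-\mathbf w|^2\le8\eps$. By \eqref{parts},
$$\E(\mathbf s_i\mathbf w_j-\mathbf t_i\mathbf y_j)=G'_{ij}\beta_{ij},\qquad\beta_{ij}=\E[\tau_j\tau_j'\cos Y_i]-\E\sin\tau_i\sin\tau_i'.$$
If $i\not\sim j$, then $\ip{\lambda_i}{x_j}$ and $\ip{\lambda_i}{y_j}$ are $O(\theta^4)$ by \eqref{model}. So Lemma \ref{one}(i),(iv),(v) gives $\beta_{ij}=\frac12-\frac14+O(\theta^4)\in[\frac15,1]$. Multiplying by $A_{ij}$ and summing, we get
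\begin{equation}\label{test}
\tfrac15h^2-h\sqrt{2\eps}\le\E\ip{A\mathbf s}{\mathbf w-\mathbf y}+\E\ip{\mathbf s-\mathbf t}{A\mathbf y}.
\end{equation}
Since $\E\,\mathbf y\mathbf y^T=G$, we have $\E|A\mathbf y|^2\le h^2$.

To estimate $A\mathbf s$, use \eqref{parts} again. It gives $\E\,\mathbf t\mathbf s^T=\E\,D_1G'D_2$, where $D_1=\operatorname{diag}(\sin\tau_i\sin\tau_i')$ and $D_2=\operatorname{diag}(\cos Y_i)$ have norm at most $1$. Writing $G'=G+(G'-G)$, we obtain
$$\E\ip{A\mathbf s}{A\mathbf t}\le h^2+\|A\|\,h\sqrt{2\eps}.$$
Therefore
$$\E|A\mathbf s|^2\le\E|A(\mathbf s-\mathbf t)|^2+2\E\ip{A\mathbf s}{A\mathbf t}=O(h^2+\eps).$$
Now \eqref{test} and the Cauchy--Schwarz inequality give $h^2=O(h\sqrt\eps+\eps)$, so $h=O(\sqrt\eps)$.

The last assertion holds because $G$ has rank $n$, so the squares of all but the $n$ largest eigenvalues of $\hat G$ sum to at most $\|G-\hat G\|_{HS}^2$.
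\end{proof}

\begin{definition}
A good chord $i$ is \emph{clean} if $\sum_j\kappa_j^2\big(\ip{\lambda_i}{\lambda_j}-\ip{\hat u_i}{\hat u_j}\big)^2\le\theta^8$. A vertex $b$ is \emph{regular} if clean chords carry at least the fraction $1-\theta^2$ of the weight of the edges at $b$. A vertex is \emph{light} if it is regular and $w_b\le\frac nN-\theta$.
\end{definition}

For comparison, every vertex of a simplex has $w_b=n/N$. By Lemma \ref{hs}, the good chords that are not clean have total weight at most $C\eps$. Hence so do all edges incident to non-regular vertices.

\begin{lemma}\label{regular}
If a clean chord joins $a$ and $b$, then $w_b+\pi_{ab}=1+O(\theta^2)$. If $b$ is regular, then $w_b\ge\frac13$ and $|Le_b|^2=(1+O(\theta^2))w_b$.
\end{lemma}
\begin{proof}
Let the $i$-th chord be clean and put $\mathbf r=(\kappa_j\ip{\hat u_i}{\hat u_j})_j$. By cleanness, $\ip{L\hat u_i}{\hat u_i}=|\mathbf r|^2=2+O(\theta^4)$. By \eqref{model} and \eqref{degree},
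$$|L\hat u_i|^2=\ip{\hat G\mathbf r}{\mathbf r}=\ip{G\mathbf r}{\mathbf r}+O(\theta^4)\le|\mathbf r|^2+O(\theta^4).$$
So $|L\hat u_i-\hat u_i|^2=O(\theta^4)$. The $b$-th coordinate of this vector gives the first claim. The others follow from $\pi_{ab}\le w_b\le8$ and $|Le_b|^2=\sum_{a\ne b}\pi_{ab}(w_b+\pi_{ab})$.
\end{proof}

\section{The case of a light vertex}

\begin{proposition}\label{light}
If there is a light vertex, then \eqref{step} holds for some convex body $K'\subset\R^{n-1}$ and some $\sigma\ge0$.
\end{proposition}
\begin{proof}
Let $b$ be light. We work with the affine image $TK$, whose John system has vectors $\lambda_i$ and matrix $I$. For the neighbours $a$ of $b$ put $\pi_a=\pi_{ab}$ and $z_a=T(p_b-p_a)$. By Lemma \ref{linear}, a good chord joining $b$ and $a$ has $\pm\lambda_j=z_a+O(\theta^4)$. By \eqref{model}, $\ip{z_a}{z_{a'}}=1+\delta_{aa'}+O(\theta^4)$.

We eliminate $b$ by the classical star--mesh transformation. Delete the good chords at $b$. For each unordered pair of distinct neighbours $a,a'$, add the chord with vector $z_a-z_{a'}$ and weight $2\pi_a\pi_{a'}/w_b$. By Lemma \ref{regular}, the weight of the system decreases by
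$$w_b+\frac1{w_b}\sum\pi_a^2=\frac{|Le_b|^2}{w_b}=1+O(\theta^2).$$
The added chords have the matrix $\sum\pi_az_az_a^T-vv^T$, where $v=w_b^{-1/2}\sum\pi_az_a$. So the new system has the matrix $I-vv^T$, up to an error $O(\theta^4)$ in the trace norm.

Take a clean chord $i$ from $b$ to some $a$. By Lemma \ref{regular},
$$|v|^2=1+O(\theta^2),\qquad\ip v{\lambda_i}=\frac{w_b+\pi_a}{\sqrt{w_b}}+O(\theta^4)=\frac1{\sqrt{w_b}}+O(\theta^2).$$
Let $K'$ and $\bar v$ be the orthogonal projections of $TK$ and $v$ along $\lambda_i$. All eigenvalues of $I-\bar v\bar v^T$ equal $1$, except for one, which is
$$1-|v|^2+\tfrac12\ip v{\lambda_i}^2=\frac1{2w_b}+O(\theta^2)\ge\frac13.$$
The new system projects to a system in $K'$ of weight $n-1+O(\theta^2)$. By Lemma \ref{john}, the John matrix $M_{K'}$ of $K'$ satisfies $2\det M_{K'}\ge(1-O(\theta^2))/w_b$. Since $b$ is light,
$$\frac{2n}N\det M_{K'}\ge(1-O(\theta^2))(1+\theta)\ge e^{\theta/2}.$$

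Define $\sigma$ by $\Vol(TK)=e^\sigma\frac{\sqrt2}n\Vol(K')$. Then $\sigma\ge0$. Indeed, the Steiner symmetral of $TK$ along $\lambda_i$ contains a double cone over $K'$ of total height $\sqrt2$. Lemma \ref{john} now gives
$$\eps(K')=\eps(K)-\sigma-\frac12\log\Big(\frac{2n}N\det M_{K'}\Big)\le\eps(K)-\sigma-\frac\theta4.$$

Finally, lift the $n$ vertices of $S_{K'}$ to points of $TK$. Measured along $\lambda_i$, one endpoint of the $i$-th chord is at distance at least $\sqrt2/2$ from their affine hull. Hence $\Vol(S_{TK})\ge\frac{\sqrt2}{2n}\Vol(S_{K'})$, which is the second inequality in \eqref{step}.
\end{proof}

\section{The case without light vertices}

In this case we show that the John system can be replaced by one with only $N+C\eps$ endpoints. We need two lemmas.

For an $r\times(N+r)$ matrix $B$, let $\Sigma(B)=\sum_J|\det B_J|$, where $B_J$ runs over the $r\times r$ submatrices. This is the volume of the zonotope $B[-\frac12,\frac12]^{N+r}$. For $r=0$ we put $\Sigma(B)=1$.

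\begin{lemma}\label{gale}
Let $X$ be an $N\times(N+r)$ matrix of rank $N$ whose columns lie in $K$, and let $D=\det XX^T$. Let the rows of $B$ be an orthonormal basis of $\ker X$. Then
$$\varphi\ge(2\pi)^{-r}\sqrt D\;\Sigma(B),\qquad\log\vr(K)\le2\log\varphi+r\log2\pi-\log D.$$
\end{lemma}
\begin{proof}
Let $\xi\in\R^{N+r}$ have independent standard exponential coordinates. Let $\nu(z)$ be the $r$-dimensional volume of $\{y\ge0:Xy=z\}$. Then $X\xi$ takes values in $\CC$ and has density $D^{-1/2}e^{-\ell}\nu$. By the Cauchy--Schwarz inequality,
$$D=\Big(\int_\CC e^{-\ell}\nu\Big)^2\le\varphi\int_\CC e^{-\ell}\nu^2=\varphi\sqrt D\;\E\nu(X\xi).$$
Every vector in $\ker X$ has coordinate sum $0$. So, with $\mathcal Y=B[-\frac12,\frac12]^{N+r}$,
$$\E\nu(X\xi)=\int_{\ker X}\PP(\xi+y\ge0)\,dy=\int_{\ker X}e^{-\|y\|_1/2}\,dy=r!\Vol(\mathcal Y^\circ).$$
The Blaschke--Santal\'o inequality \cite{schneider} gives $\Vol(\mathcal Y)\Vol(\mathcal Y^\circ)\le\pi^r/\Gamma(\frac r2+1)^2\le(2\pi)^r/r!$. This proves the first claim.

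By Jacobi's identity for complementary minors, $\sqrt D\,|\det B_J|=|\det X_{J^c}|$. The right side is $n!/\sqrt N$ times the volume of a simplex in $K$, so it is at most $\varphi/\vr(K)$. Since $\sum_J(\det B_J)^2=1$, we get $\Sigma(B)\ge\sqrt D\,\vr(K)/\varphi$. The second claim follows.
\end{proof}

Let $V_0$ be the set of regular vertices. Call a good chord \emph{kept} if both its clusters are regular. The other chords have total weight at most $C\eps$. If the $i$-th chord is kept and $\hat u_i=e_a-e_b$, put $u_i'=p_a-p_b$. Otherwise put $u_i'=0$.

\begin{lemma}\label{sample}
There are $k\le C\eps$ chords $i_1,\dots,i_k$, not necessarily distinct, such that
$$M'=\frac12\sum_ic_iu_i'u_i'^T+\frac12\sum_{j=1}^ku_{i_j}u_{i_j}^T$$
satisfies $\det M'\ge e^{-C\eps}$.
\end{lemma}
\begin{proof}
Put $z_i=u_i-u_i'$. By Lemmas \ref{budget} and \ref{linear}, $s:=\sum c_i|z_i|\le C\eps$. Let $F_1$ have the columns $\kappa_iu_i'$ and $\kappa_i|z_i|^{1/2}u_i$. Let $F_2$ have the corresponding columns $\kappa_iu_i$ and $\kappa_i|z_i|^{-1/2}z_i$, the latter being $0$ if $z_i=0$. The matrix
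$$F_1F_2^T=\frac12\sum c_i(u_i'u_i^T+u_iz_i^T)$$
has symmetric part $M$. Adding a skew-symmetric matrix to a positive definite one does not decrease the determinant. By the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
$$(\det M)^2\le\det F_1F_1^T\cdot\det F_2F_2^T.$$
Since $\tr F_2F_2^T\le n+s/2$, Lemma \ref{budget} gives $\det F_1F_1^T\ge e^{-C\eps}$.

Now take each chord $i$ a Poisson number of times with mean $c_i|z_i|$, independently, and let $k$ be the total number. The determinant of $M'$ is affine in each of these numbers, so $\E\det M'=\det F_1F_1^T$. Also $\E e^{2k}=e^{(e^2-1)s}$. Hence some outcome has $\det M'\ge e^{2k-C\eps}$. As $\det M'\le e^{\tr M'-n}\le e^k$, this outcome has $k\le C\eps$.
\end{proof}

\begin{proposition}\label{heavy}
If there is no light vertex, then $\log\vr(K)\le C\eps$.
\end{proposition}
\begin{proof}
Form a graph from the kept edges on $V_0$ and $k$ new isolated edges of weight $1$, one for each chord of Lemma \ref{sample}. Let $L'$ be its Laplacian. Let $X$ be the matrix whose columns are the points $p_a$, $a\in V_0$, and the $2k$ endpoints of these chords. Then $M'=XL'X^T$ and $\tr L'\le n+k$. As $M'$ is invertible on $H$, the matrix $X$ has rank $N$. Write $|V_0|+2k=N+r$, and let $D$ and $B$ be as in Lemma \ref{gale}.

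Let $\one$ be the all-ones vector, and decompose $\one^\perp=\mathcal R\oplus\ker X$ orthogonally, so that $\dim\mathcal R=n$. A subscript $\mathcal R$ will denote compression to $\mathcal R$. The map $X$ takes $\mathcal R$ onto $H$, and takes the unit vector along $\one$ to a point at distance $\sqrt{(N+r)/N}$ from $H$. Therefore
$$\det M'=\frac N{N+r}\,D\det L'_{\mathcal R}.$$
We have $\det L'_{\mathcal R}\le e^k$. Since the columns of $X$ have norm at most $1$, we also have $D\le(1+r/N)^N\le e^r$. It follows that
\begin{equation}\label{dets}
D\ge e^{-C\eps},\qquad\det L'_{\mathcal R}\ge e^{-r-C\eps}.
\end{equation}
By Lemmas \ref{budget} and \ref{gale}, it now suffices to prove that $r\le C\eps$.

\textbf{Case 1 ($N\theta<\frac12$).} We have $|V_0|(\frac nN-\theta)\le\tr L\le n$, whereas $(N+1)(\frac nN-\theta)>n$. So $|V_0|\le N$ and $r\le2k\le C\eps$.

\textbf{Case 2 ($N\theta\ge\frac12$).} Every regular vertex has $w_b\ge1-3\theta$. By Lemma \ref{regular},
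$$|(I-L)e_b|^2=1-w_b+O(\theta^2)\le4\theta.$$
Deleting the edges that are not kept changes the columns of $L$ by vectors whose norms sum to at most $C\eps$. Hence $|(I-L')e_b|\le3\sqrt\theta$ for all but $C\eps$ vertices of the new graph.

The matrix $P=(I+L'/\theta)^{-1}$ is symmetric, has non-negative entries and has row sums $1$. Moreover $\|P\|\le1$ and $\|PL'\|\le\theta$. So $|Pe_b|\le1$ for all $b$, and $|Pe_b|\le4\sqrt\theta$ for all but $C\eps$ of them. By Hadamard's inequality, every $r\times r$ minor of $BP$ is at most $(4\sqrt\theta)^re^{C\eps}$ in absolute value. The squares of these minors sum to $\det BP^2B^T\ge(\det BPB^T)^2$. Since $P$ maps the cube $[-\frac12,\frac12]^{N+r}$ into itself,
\begin{equation}\label{zono}
\Sigma(B)\ge\Sigma(BP)\ge(4\sqrt\theta)^{-r}e^{-C\eps}(\det BPB^T)^2.
\end{equation}

Jacobi's identity gives
$$\det BPB^T=\frac{\det(I+L'/\theta)_{\mathcal R}}{\det(I+L'/\theta)}.$$
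For $m\ge0$ we have
$$(1+1/\theta)\,m^{1/(1+\theta)}\le1+m/\theta\le(1+1/\theta)\,e^{(m-1)/(1+\theta)}.$$
By the left inequality and \eqref{dets}, the numerator is at least $(1+1/\theta)^ne^{-r-C\eps}$. By the right inequality, the $n$ largest eigenvalues of $L'$ contribute at most $(1+1/\theta)^ne^k$ to the denominator.

There remain $r$ eigenvalues of $L'$ on $\one^\perp$, all at most $16$. Deleting edges does not increase eigenvalues, and each new edge adds one non-zero eigenvalue. So by Lemma \ref{hs} at most $C\eps$ of these $r$ eigenvalues exceed $\theta$, and together they contribute at most $2^re^{C\eps}$. Thus $\det BPB^T\ge(2e)^{-r}e^{-C\eps}$.

Combining this with \eqref{dets}, \eqref{zono} and Lemmas \ref{budget} and \ref{gale}, we get
$$e^\eps\ge\varphi\ge(32\pi e^2\sqrt\theta)^{-r}e^{-C\eps}\ge e^{r-C\eps}$$
for small $\theta$. Hence $r\le C\eps$.
\end{proof}

\section{Bodies close to a simplex}

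\begin{proof}[Proof of Theorem \ref{local}]
In this section $n$ is fixed, and the implied constants may depend on it.

\textbf{The lower bound.} Let $t=\log\vr(K)\to0$. Place $K$ in the hyperplane $\{\sum z_a=1\}\subset\R^N$ so that $S_K=\Delta=\conv\{e_1,\dots,e_N\}$. By Lemma \ref{john}, $\eps(K)=t-\frac12\log\det M$.

Every $z\in K$ has $z_a\le1$ by the maximality of $\Delta$. It also has $z_a\ge1-e^t$, since the pyramid with apex $z$ over the $a$-th facet lies in $K$. Consequently $|z|^2\le1+O(t^2)$ and $K\to\Delta$. The minimal ellipsoid depends continuously on the body, so $M\to I$. Thus every chord of the John system has endpoints $x=e_a+o(1)$ and $y=e_b+o(1)$ for some $a\ne b$. Comparing off-diagonal entries in $M\to I$, we see that the chords belonging to a pair $\{a,b\}$ have total weight $2/N+o(1)$.

Let $s_{ab}$ be the maximum of $0$ and of the numbers $-z_b$, where $z$ runs over the endpoints near $e_a$. Then $s_{ab}=O(t)$. For a chord as above, $-\ip xy\le s_{ab}+s_{ba}+o(t)$. Therefore
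$$\frac12\log\det M\le\frac14\sum c_i(|u_i|^2-2)\le\frac1N\sum_{a\ne b}s_{ab}+o(t).$$

Fix $b$. For each $a\ne b$ choose a point $e_a+o(1)$ of $K$ whose $b$-th coordinate is $-s_{ab}$. These points span a simplex close to the facet $F_b=\Delta\cap\{z_b=0\}$. Project it to the affine hull of $F_b$ along the line through $e_b$ and the centroid of $F_b$. Over a point $f$ in a fixed compact subset of the relative interior of $F_b$, this simplex has $z_b=-\sum_af_as_{ab}+o(t)$. The region between the two simplices over this subset lies in $K$, and in its interior only the $b$-th coordinate is negative. As the subset exhausts $F_b$, we obtain a volume of at least $(\sum_as_{ab}-o(t))\Vol(\Delta)$.

These regions do not overlap $\Delta$ or each other. Hence $\sum_{a\ne b}s_{ab}\le t+o(t)$, and $\eps(K)\ge\frac nNt-o(t)$.

\textbf{The upper bound.} Let $K=\{z\in\Delta:z_N\le1-t\}$. Its vertices are $e_a$ and $f_a=(1-t)e_N+te_a$ for $a\le n$. We have $\Vol(K)=(1-t^n)\Vol(\Delta)$. A maximal simplex can be chosen with vertices among those of $K$, so $\Vol(S_K)=(1-t)\Vol(\Delta)$ for small $t$. Thus $\log\vr(K)=t+O(t^2)$.

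Give the weight $2/N$ to the chords $(e_a,e_b)$ with $a<b\le n$, and to one chord $(f_a,e_b)$ with $a\ne b$ for each $b\le n$. This system has weight $n$. Its matrix is $I+O(t)$ and has trace $n-\frac{2n}Nt+O(t^2)$. Lemma \ref{john} gives $\eps(K)\le\frac nNt+O(t^2)$.
\end{proof}

\end{document}
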